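\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{\textbf{THE DISTANCE EXPONENT OF FORTUIN--KASTELEYN PLANAR MAPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth exponent of graph distances in self-dual Fortuin--Kasteleyn planar maps, for every $q\in(0,4)$. These maps were recently shown to converge to the $\gamma$-Liouville quantum gravity sphere, with a normalization of distances that was left unidentified. First, we prove that this normalization is regularly varying, and that a map with $n$ edges has diameter $n^{1/d_\gamma+o(1)}$, where $d_\gamma$ is the dimension of the limit. Second, we show that balls of radius $r$ in the infinite map have volume $r^{d_\gamma+o(1)}$. The main step is a coupling in which two maps of different sizes share a macroscopic region.
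\end{abstract}

\section{Introduction}

This paper studies how graph distances grow in planar maps weighted by the self-dual Fortuin--Kasteleyn (FK) model, both in large finite maps and in their infinite local limit.

\medskip
\noindent\textbf{Model and motivation.} Fix $q\in(0,4)$. Given a rooted planar map $M$ and a set $A$ of its edges, let $A^*$ be the set of dual edges that cross no edge of $A$. The clusters of $A$ and $A^*$ are separated by loops called \textit{interfaces}. The FK map $(M_n,A_n)$ is drawn among pairs in which $M$ has $n$ edges, with probability proportional to $q^{\#\{\text{interfaces}\}/2}$. The map $M_n$ is uniform for $q=1$, while $q=2$ and $q=3$ correspond to the Ising and three-state Potts models. Distances always use all the edges of the map. Define $\gamma\in(\sqrt2,2)$ and $\beta\in(1,2)$ by
\[q=2+2\cos(\pi\gamma^2/2),\qquad \beta:=4/\gamma^2 .\]
The continuum counterpart of $M_n$ is $\gamma$-Liouville quantum gravity (LQG) \cite{Sh,DMS}. Its metric \cite{GM} has a deterministic Hausdorff dimension $d_\gamma$ \cite{DG,GPkpz}. One therefore expects distances in $M_n$ to grow like $n^{1/d_\gamma}$, and balls of radius $r$ to have volume about $r^{d_\gamma}$.

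For uniform models, where $d_\gamma=4$, such results go back to Chassaing \& Schaeffer \cite{CS} and Angel \cite{An}; see \cite{BJM} for $q=1$. Gwynne, Holden \& Sun \cite{GHS} introduced a method for maps encoded by walks with independent steps. It led to the volume exponent of several such models \cite{DG} and to the diameter exponent of tree-weighted maps \cite{GPdla}. That method rests on a strong coupling with Brownian motion and does not cover FK maps, whose encoding walk has dependent steps.

Recently, OpenAI \cite{O1,O2} proved that there are deterministic numbers $a_n\to0$ such that, in the Gromov--Hausdorff--Prokhorov sense,
\begin{equation}\label{eq:conv}
a_n\cdot M_n\ \xrightarrow[n\to\infty]{(d)}\ \text{the unit-area $\gamma$-LQG sphere}.
\end{equation}
There, $a_n$ is defined from the law of the diameter of $M_n$, and it is explicitly stated that no power law is asserted for it. The exponent cannot be read off from the dimension of the limit, since \eqref{eq:conv} does not relate $a_{2n}$ to $a_n$. The aim of this work is to supply that relation.

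\medskip
\noindent\textbf{Main results.} Our first result identifies the normalization up to a slowly varying factor.

\begin{Th}\label{th:finite}
For every $q\in(0,4)$, there is a slowly varying function $\Lambda$ such that
\[a_n=\Lambda(n)\,n^{-1/d_\gamma}.\]
In particular, $\log\operatorname{diam}(M_n)/\log n\to1/d_\gamma$ in probability.
\end{Th}

Since $d_\gamma$ is strictly increasing in $\gamma$ \cite{DG}, different values of $q$ give different exponents.

The maps $M_n$ converge locally to the infinite FK map $M_\infty$ \cite{Sh,Ch}. Let $\mathrm{Vol}(r)$ be the sum of the degrees of the vertices of $M_\infty$ at distance at most $r$ from the root vertex.

\begin{Th}\label{th:infinite}
For every $q\in(0,4)$,
\[\frac{\log \mathrm{Vol}(r)}{\log r}\ \xrightarrow[r\to\infty]{}\ d_\gamma\qquad\text{in probability}.\]
\end{Th}

Both proofs use Sheffield's encoding of FK maps by words. Certain factors of these words, called \textit{bubbles}, encode regions of the map that are bounded by a cluster (see Section \ref{sec:words}). The length of the factor is proportional to the area of the region. The following statement allows us to compare maps of different sizes.

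\begin{Th}\label{th:coupling}
There are constants $c>0$ and $L\geq2$ such that the following holds for all large $m$ and all $n\geq Lm$. The words encoding $M_m$ and $M_n$ can be coupled so that, with probability at least $1/8$, they have a common bubble of length at least $cm$.
\end{Th}

\medskip
\noindent\textbf{Overview and comments.} Section \ref{sec:prelim} presents the encoding and the known limit theorems that we use. In Section \ref{sec:structure}, we decompose a bubble into smaller ones. The parts are steps of a random walk, whose tail is found by the inversion and Tauberian argument of Richier \cite{Ri}. We then prove estimates for this walk that hold with the perimeter and area of the bubble fixed exactly. They yield Theorem \ref{th:coupling} in Section \ref{sec:coupling}. In the scaling limit, a common bubble gives a similarity between open subsets of two LQG spheres. By a theorem of Gwynne \& Sung \cite{GSung}, a similarity that multiplies distances by $r$ multiplies areas by $r^{d_\gamma}$. This proves Theorem \ref{th:finite} in Section \ref{sec:finite}. Theorem \ref{th:infinite} is proved in Section \ref{sec:infinite}.

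Theorems \ref{th:finite} and \ref{th:infinite} take the main theorem of the preprint \cite{O2} as an input, whereas Theorem \ref{th:coupling} does not depend on it. Other comparisons between conditioned and unconditioned words appear in \cite{GS2,GS3,O1,O2}. The idea of deducing regular variation from a rigidity property of the limit was used by Gwynne \& Miller \cite{GM} for Liouville first passage percolation. We do not prove that $\Lambda$ is asymptotically constant.

\begin{Not}
We write $d=d_\gamma$. Unless they are fixed in a statement, $c$ and $C$ are positive constants that may change from line to line. They depend only on $q$ and on parameters chosen earlier.
\end{Not}

\section{FK maps and inventory words}\label{sec:prelim}

\subsection{The inventory bijection}\label{sec:words}

\noindent\textbf{Words.} Let $p:=\sqrt q/(2+\sqrt q)$. The alphabet consists of two \textit{burgers} of types $1$ and $2$, each of weight $1/4$, two \textit{rigid orders} of types $1$ and $2$, each of weight $(1-p)/4$, and a \textit{flexible order} $\F$ of weight $p/2$. The weight $\pi(w)$ of a word $w$ is the product of the weights of its letters, and $|w|$ is its length. The weight of a set of words is the sum of their weights.

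Reading from left to right, a rigid order is matched with the latest unmatched burger of its type, and $\F$ with the latest unmatched burger, if there is one. A matched $\F$ receives the type of its burger. Two letters of a factor of $w$ are matched in the factor if and only if they are matched in $w$. A word is \textit{complete} if all its letters are matched. Let $\Pn_n$ be the probability measure proportional to $\pi$ on complete words of length $2n$. It is invariant under exchanging the two types.

The \textit{cuts} of $w$ are the integers $0,\dots,|w|$, the $i$-th letter lying between the cuts $i-1$ and $i$. Sheffield's bijection \cite[Section 4]{Sh} maps $\Pn_n$ to the law of $(M_n,A_n)$. The word describes the tour of a spanning tree of $M_n$, and the cuts $1,\dots,2n$ are the corners of $M_n$. Matched pairs of type $1$ are the edges of the tree, and matched pairs of type $2$ are the edges of the dual tree. If the order in a pair is rigid, the corresponding edge belongs to $A_n$ (type $1$) or to $A_n^*$ (type $2$). In a bi-infinite word with independent letters of law $\pi$, almost surely every letter is matched, and the same construction gives $M_\infty$, rooted at the cut $0$ \cite{Sh,Ch}.

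\medskip
\noindent\textbf{Distances.} Let $w$ be a word in which every $\F$ is matched. We build a graph on its cuts as follows.
\begin{itemize}
\item The $i$-th letter gives an edge $\{i-1,i\}$, of length $1$ for type $1$ and $0$ for type $2$.
\item A matched pair $i<j$ gives an edge $\{i-1,j\}$, of length $0$ for type $1$ and $1$ for type $2$.
\end{itemize}
Let $\mathrm d_w$ be the resulting pseudo-distance and $B_w(i,r)$ its closed balls. When $w$ encodes a map, the edges of length $0$ identify the corners at each vertex, and $\mathrm d_w$ is the graph distance. In particular $\mathrm{Vol}(r)=\#B_w(0,r)$ for the bi-infinite word.

\medskip
\noindent\textbf{Bubbles.} A \textit{bubble} is a word $e$ whose last letter is an $\F$ matched with its first letter. All burgers and flexible orders of $e$ are then matched. Its unmatched letters are rigid orders of the type opposite to that of its first letter. We call this opposite type the \textit{colour} of $e$. The number $\xi(e)\geq0$ of unmatched letters is the \textit{perimeter} of $e$, and the total number $\omega(e)$ of orders is its \textit{area}. Thus $|e|=2\omega(e)-\xi(e)$ and $\omega(e)\leq|e|\leq2\omega(e)$. Two bubbles of a word are either nested or have no letter in common.

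The \textit{boundary} $\partial e$ consists of the two extreme cuts of $e$ and the cuts adjacent to its unmatched letters.

\begin{Lem}\label{lem:bubble}
Let $w$ encode a finite or infinite FK map $(M,A)$, and let $e$ be a bubble of $w$.
\begin{enumerate}
\item[(i)] Let $i$ be a cut of $e$. If $r<\mathrm d_e(i,\partial e)$, then $B_w(i,r)=B_e(i,r)$. If $2r<\mathrm d_e(i,\partial e)$, then $\mathrm d_w=\mathrm d_e$ on this ball.
\item[(ii)] If $e$ has colour $1$, the vertices of the corners in $\partial e$ lie on one path of $A$. If $e$ has colour $2$, the faces of these corners lie on one path of $A^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
Every edge of the graph of $w$ at a cut of $e$ outside $\partial e$ is an edge of the graph of $e$. A geodesic between two points of $B_w(i,r)$ stays in $B_w(i,2r)$. This gives (i).

Suppose that $e$ has colour $1$. Its unmatched orders split it into factors, and within each factor all letters of type $1$ are matched. The tour is therefore at the same vertex at both ends of each factor. So the unmatched orders traverse consecutive edges of the tree. These edges belong to $A$ because the orders are rigid. For colour $2$, use the dual tree.
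\end{proof}

\subsection{Known scaling limits}

\noindent\textbf{Contours.} The \textit{contour} of a word is the path $Z$ in $\Z^2$, started at $0$, whose $k$-th coordinate increases by one at each burger of type $k$ and decreases by one at each order of type $k$. Sheffield \cite[Theorem 2.5]{Sh} proved that the contour of the bi-infinite word converges, under diffusive scaling, to a two-sided planar Brownian motion. Its coordinates have equal variances and correlation $-\cos(\pi/\beta)\in(0,1)$.

A \textit{cone interval} of a planar path $Z$ is an interval $[s,t]$, with $s<t$, such that $Z\geq Z(t)$ coordinatewise on $[s,t]$ and one coordinate of $Z(s)-Z(t)$ vanishes. A bubble spans a cone interval of the contour. The coordinate of $Z(s)-Z(t)$ given by its colour equals its perimeter. Let $I_k:=(1-2^{-k},1+2^{-k})$. We use the following part of the main theorems of Gwynne \& Sun.

\begin{Th}[\cite{GS3}]\label{th:GS}
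Let $Z^\circ$ be the above Brownian motion, conditioned to stay in the first quadrant and to return to $0$ at time $2$. Words with laws $\Pn_n$ can be coupled with $Z^\circ$ so that almost surely:
\begin{enumerate}
\item[(i)] their contours, rescaled by $n$ in time and $\sqrt n$ in space, converge uniformly to $Z^\circ$;
\item[(ii)] for each $k\geq1$, the time interval of the largest bubble in $nI_k$ containing the $n$-th letter, divided by $n$, converges to the largest cone interval of $Z^\circ$ in $I_k$ containing $1$.
\end{enumerate}
\end{Th}

\noindent\textbf{Metrics and interfaces.} Divide $M_n$ into $4n$ \textit{flags}, each a triangle formed by a vertex, the midpoint of an edge and the centre of a face. Make the flags equilateral. Let $\phi_n$ be the conformal map from the resulting surface to the Riemann sphere that sends three independent uniform points to $0,1,\infty$. For a cut $i$, we write $\phi_n(i)$ for the image of its vertex.

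Let $D$ and $\mu$ be the metric and area measure of the unit-area $\gamma$-LQG sphere, embedded in the same way. The metric $D$ induces the usual topology, and $\mu$ has full support and no atoms.

\begin{Th}[{\cite[Theorem 1.1]{O2}}]\label{th:O}
Let $w_n$ have law $\Pn_n$. The following convergences hold jointly in distribution.
\begin{enumerate}
\item[(i)] The largest spherical diameter of the image of a flag tends to $0$.
\item[(ii)] The measure $\frac1{2n}\sum_{i=1}^{2n}\delta_{\phi_n(i)}$ tends weakly to $\mu$.
\item[(iii)] The set $\{(\phi_n(i),\phi_n(j),a_n\mathrm d_{w_n}(i,j)):i,j\leq2n\}$ tends to the graph of $D$ in the Hausdorff sense.
\item[(iv)] The images of the interfaces tend to a whole-plane nested conformal loop ensemble $\mathrm{CLE}_{16/\gamma^2}$, independent of $(D,\mu)$. In this topology, each limiting loop is a uniform limit of interfaces, up to reparametrization.
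\end{enumerate}
\end{Th}

In \cite{O2}, (ii) is stated for the area measure of the flags, which is equivalent in view of (i).

\medskip
\noindent\textbf{Minkowski content.} Let $\mathcal N_\varepsilon(Q)$ be the least number of LQG balls of radius $\varepsilon$ that cover a set $Q$. Gwynne \& Sung \cite{GSung} proved that there is a deterministic function $b$, with $b(r\varepsilon)/b(\varepsilon)\to r^{-d}$ as $\varepsilon\to0$ for every $r>0$, such that
\begin{equation}\label{eq:mink}
\mathcal N_\varepsilon(Q)/b(\varepsilon)\ \xrightarrow[\varepsilon\to0]{}\ \mu(Q)\qquad\text{in probability}.
\end{equation}
Their theorem applies to a whole-plane Gaussian free field and to bounded Borel sets whose boundary has zero area. On bounded open sets whose closure avoids $0$ and $1$, the field of the LQG sphere is absolutely continuous with respect to such a field \cite[Section 3]{O1}. Both sides of \eqref{eq:mink} are local. Hence \eqref{eq:mink} holds on the sphere for every $Q\in\mathcal Q$, where $\mathcal Q$ is the family of finite unions of closed rational squares contained in $\C\setminus\{0,1\}$.

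\section{Structure of bubbles}\label{sec:structure}

\subsection{The reduced walk}

We use a decomposition due to Berestycki, Laslier \& Ray \cite{BLR}. A \textit{piece} is a bubble, a single burger or a single rigid order. The colour of a single letter is its type. We set $(\xi,\omega)=(-1,0)$ for a burger and $(\xi,\omega)=(1,1)$ for a rigid order.

Read from right to left, a left-infinite word with independent letters splits uniquely into pieces $e_1,e_2,\dots$, which are independent with law $\pi$. Let
\[S_t:=\sum_{j\leq t}\xi(e_j),\qquad \Omega_t:=\sum_{j\leq t}\omega(e_j),\qquad N_t:=\sum_{j\leq t}|e_j|.\]
The \textit{reduced walk} is $W_t=(W^1_t,W^2_t)$, where $W^k_t$ is the contribution to $S_t$ of the pieces of colour $k$. By symmetry, the colour of a piece is uniform and independent of $(\xi,\omega)$. The pieces of each colour thus define a copy of $(S,\Omega)$, and the two copies and the sequence of colours are independent.

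Let $Y(m)\in\Z^2$ count, for each type, the orders minus the burgers among the last $m$ letters. This is the time-reversed contour, and $Y^1+Y^2$ is a simple random walk. A suffix of a bubble has no unmatched burger. Hence
\begin{equation}\label{eq:Y}
Y(N_t)=W_t,\qquad\text{and}\qquad Y\geq W_{t-1}\ \text{ on }[N_{t-1},N_t]\ \text{ if $e_t$ is a bubble}.
\end{equation}

Every bubble can be written uniquely as $e_t\cdots e_1\F$ with pieces $e_1,\dots,e_t$, which we call its \textit{children}. Conversely, such a word is a bubble of colour $2$ and perimeter $\ell$ if and only if
\begin{equation}\label{eq:exit}
\text{$W$ first leaves $\{0,1,\dots\}^2$ at time $t$, and $W_t=(-1,\ell)$.}
\end{equation}
Its area is then $\Omega_t+1$.

Let $\tau:=\inf\{t:S_t=-1\}$, which is finite by \eqref{eq:Y}. Its law is given by the partition function of the fully packed loop model \cite{DHPW,BDS}. From Berestycki \& Da Silva \cite[Corollary 1.2 and Proposition 3.5]{BDS}, we have $P(\tau=t)\sim c\,t^{-1-1/\beta}$, and so
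\begin{equation}\label{eq:tau}
P(\tau>t)\sim c\,t^{-1/\beta}.
\end{equation}
Now $\tau$ is the size of a Galton--Watson tree with offspring $\xi+1$. As for the tree of simple components of a boundary \cite{CK,Ri}, the offspring tail follows by inversion.

\begin{Lem}\label{lem:tail}
We have $E[\xi]=0$, $P(\xi\geq x)\sim c\,x^{-\beta}$, and $E[e^{-\lambda\xi}]\leq e^{C\lambda^\beta}$ for $\lambda\in[0,1]$.
\end{Lem}

\begin{proof}
By the first-step decomposition, $y=E[s^\tau]$ satisfies $E[y^\xi]=1/s$. By \eqref{eq:tau}, $1-y\sim c(1-s)^{1/\beta}$ as $s\to1^-$. Therefore $E[y^\xi]-1\sim c(1-y)^\beta$ as $y\to1^-$. This gives the first and third claims. The second follows from Karamata's Tauberian theorem \cite[Theorem 8.1.6]{BGT}, applied to $\xi+1$.
\end{proof}

In particular, $S$ and $W$, rescaled by $t$ in time and $t^{1/\beta}$ in space, converge to stable processes. We next show that area scales like the square of perimeter.

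\begin{Lem}\label{lem:area}
The sequence $N_t/t^{2/\beta}$ is tight, and $P(|e_1|>k)\leq Ck^{-\beta/2}$. Moreover, there is $K\geq1$ such that for all large $x$,
\begin{equation}\label{eq:big}
P\big(x\leq\xi\leq2x,\ x^2/K\leq\omega\leq Kx^2\big)\geq c\,x^{-\beta}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:Y}, the minimum of the simple random walk $Y^1+Y^2$ on $[0,N_t]$ equals $\min_{j\leq t}S_j$, which is of order $t^{1/\beta}$. This proves tightness. For a large constant $C$ we get $P(|e_1|\leq Ct^{2/\beta})^t\geq1/2$, and the tail bound follows.

Let $t=\lfloor x^\beta\rfloor$. With probability at least some $c_0>0$, one of the first $t$ pieces has perimeter in $[x,2x]$. Choose $K_1$ such that $P(N_t>K_1x^2)\leq c_0/4$. Then choose $K_2$ such that, with probability at least $1-c_0/4$, the walk $Y^1+Y^2$ oscillates by less than $x$ on every subinterval of $[0,K_1x^2]$ of length at most $x^2/K_2$. With probability at least $c_0/2$, one of the first $t$ pieces then has perimeter in $[x,2x]$ and length in $[x^2/K_2,K_1x^2]$. A union bound gives \eqref{eq:big}.
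\end{proof}

\subsection{Local estimates}

\begin{Lem}\label{lem:local}
Write $y=t^{1/\beta}$.
\begin{enumerate}
\item[(i)] For all $t\geq1$ and $a,a'\in\Z$, we have $P(S_t=a)\leq Cy^{-1}$ and $P(S_t=a,\Omega_t=a')\leq Cy^{-3}$.
\item[(ii)] There is $R\geq1$ such that, for all large $t$, there are integer intervals $J_1,J_2\subset[-Ry,Ry]$ of length at least $cy$ and $J_3\subset[0,Ry^2]$ of length at least $cy^2$ with
\[P\Big((W_t,\Omega_t)=z,\ \max_{j\leq t}\|W_j\|_\infty\leq Ry\Big)\geq c\,y^{-4},\qquad z\in J_1\times J_2\times J_3.\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\varphi(u,v):=E[e^{\mathrm i(u\xi+v\omega)}]$. We first prove that
\begin{equation}\label{eq:char}
|\varphi(u,v)|\leq1-c\big(|u|^\beta+|v|^{\beta/2}\big),\qquad u,v\in[-\pi,\pi].
\end{equation}
The pair $(\xi,\omega)$ takes the values $(-1,0)$, $(1,1)$ and $(0,1)$, whose differences generate $\Z^2$. So it is enough to consider small $h:=\max(|u|,|v|^{1/2})$. An independent copy of $(\xi,\omega)$ equals $(-1,0)$ with probability $1/2$. Hence
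\[1-|\varphi(u,v)|^2\geq\tfrac12E[1-\cos\Theta],\qquad \Theta:=u(\xi+1)+v\omega.\]
Let $x=1/(4Kh)$, with $K$ as in \eqref{eq:big}. There are two cases.
\begin{itemize}
\item If $|v|x\geq6K|u|$, then $|v|x^2\geq c$. On the event of \eqref{eq:big}, we have $|v\omega|\geq2|u(\xi+1)|$.
\item Otherwise $|u|x\geq c$. On the event of \eqref{eq:big} with $x$ replaced by $x/(12K^2)$, we have $|u(\xi+1)|\geq2|v\omega|$.
\end{itemize}
In both cases $c\leq|\Theta|\leq1$ with probability at least $ch^\beta$. This proves \eqref{eq:char}, and (i) follows by Fourier inversion.

The characteristic function of $(W_1,\Omega_1)$ is $\frac12(\varphi(u_1,v)+\varphi(u_2,v))$. By \eqref{eq:char} and Fourier inversion, $y^4P((W_t,\Omega_t)=z)$ is a bounded Lipschitz function of $(z_1/y,z_2/y,z_3/y^2)$, uniformly in $t$. By tightness, it is at least $c$ at some point where these three variables are bounded by a constant $C_0$. It is thus at least $c/2$ on a box of the required size, on which they are bounded by $C_0+1$.

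It remains to add the constraint on the maximum. If this constraint fails and $z$ is in the box, then $W$ oscillates by at least $(R-C_0-1)y$ during one of the two halves of $[0,t]$. Condition on that half and apply the upper bound $Cy^{-4}$ to the other. The probability that we lose is at most $Cy^{-4}$ times a quantity that tends to $0$ as $R\to\infty$, uniformly in $t$.
\end{proof}

We need two similar estimates for the walk killed at time $\tau$.

\begin{Lem}\label{lem:killed}
For all $s\geq1$ and $\ell\geq0$, we have $P(\tau>s,S_s=\ell)\leq Cs^{-2/\beta}$. Moreover, there is $K'\geq1$ such that for all large $y$ and all integers $s\in[y^\beta/4,y^\beta]$,
\[P\Big(\tau>s,\ y\leq S_s\leq K'y,\ \max_{j\leq s}\xi(e_j)\geq y,\ \Omega_s\leq K'y^2\Big)\geq c/y.\]
\end{Lem}

\begin{proof}
For the first bound, apply \eqref{eq:tau} to the first half of the steps and Lemma \ref{lem:local}(i) to the second half.

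The events $\{\tau>s\}$, $\{S_s\geq y\}$ and $\{\max_{j\leq s}\xi(e_j)\geq y\}$ are increasing in the steps. By Harris' inequality, their intersection has probability at least $c/y$. Since $E[S_{s\wedge\tau}+1]=1$, we have $P(\tau>s,S_s>K'y)\leq1/(K'y)$.

To control the area, let $G$ be the number of $a\in\{0,\dots,s\}$ such that $S\geq S_a$ on $[a,a+s]$. By \eqref{eq:tau},
\[E[G^2]\leq2\sum_{0\leq a\leq a'\leq s}P(\tau>a'-a)P(\tau>s)\leq Cs^2/y^2.\]
By translation invariance and the Cauchy--Schwarz inequality,
\[P(\tau>s,\ \Omega_s>K'y^2)\leq\frac{E[G;\ \Omega_{2s}>K'y^2]}{s+1}\leq\frac Cy\,P(\Omega_{2s}>K'y^2)^{1/2}.\]
By Lemma \ref{lem:area}, both error terms are at most $c/(4y)$ when $K'$ is large.
\end{proof}

\subsection{Bubbles with a large child}

Fix $H\geq1$. Let $\delta\in(0,1/H]$ be small in terms of $H$, and put $y:=\delta\sqrt n$. A child is \textit{large} if it has colour $1$ and perimeter at least $y$. Let $\cA_n(\ell,V)$ be the set of bubbles of colour $2$, perimeter $\ell$ and area $V$ that have a large child. We consider integers $\ell$ and $V$ such that
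\begin{equation}\label{eq:window}
\sqrt n/H\leq\ell\leq H\sqrt n,\qquad n/H\leq V\leq n.
\end{equation}
The next result says that the children of such a bubble behave like about $n^{\beta/2}$ independent pieces.

\begin{Prop}\label{prop:children}
For all large $n$ and all $(\ell,V)$ satisfying \eqref{eq:window}, the set $\cA=\cA_n(\ell,V)$ is nonempty. Moreover, for every nonempty set $\cU$ of bubbles of colour $1$,
\begin{align}
\pi(\text{some large child is in }\cU\mid\cA)&\leq C\,n^{\beta/2}\pi(\cU),\label{eq:some}\\
\pi(\text{no child is in }\cU\mid\cA)&\leq\frac{C}{n^{\beta/2}\pi(\cU)}.\label{eq:none}
\end{align}
\end{Prop}

\begin{proof}
\textit{Lower bound on the denominator.} We prove that
\begin{equation}\label{eq:den}
\pi(\cA)\geq c\,y^{-5}.
\end{equation}
By \eqref{eq:exit}, $\pi(\cA)$ is $p/2$ times the probability that $W$ leaves the quadrant at $(-1,\ell)$, with area $V-1$, after a step of colour $1$ and size at least $y$. Choose $\delta$ so that $(K'+1)y\leq\ell/2$ and $(2K'+2)y^2\leq V/2$ under \eqref{eq:window}. We build the path in three stages.

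The first stage has $\lfloor y^\beta\rfloor$ steps. With probability tending to one, each colour is used at least $y^\beta/4$ times. Apply Lemma \ref{lem:killed} to each colour. With probability at least $cy^{-2}$, the walk stays in the quadrant, makes the required large step, and ends at a point $(x_1,x_2)\in[y,K'y]^2$ with area $x_3\leq2K'y^2$. Condition on such an outcome.

The second stage has $\lfloor(y/2R)^\beta\rfloor$ steps. Let $J_1,J_2,J_3$ be given by Lemma \ref{lem:local}(ii) for this number of steps. For each $z\in J_1\times J_2\times J_3$, with probability at least $cy^{-4}$, the increment of $(W,\Omega)$ is $z$ and neither coordinate of $W$ moves by more than $y/2$.

For the third stage, fix $z_1\in J_1$. Run an independent copy of $W$ until its first coordinate hits $-(x_1+z_1+1)$. Let $\Delta$ be its second coordinate and $\Omega'$ its area at that time. We claim that, with probability at least $c$, the second coordinate has stayed above $-y/2$ and
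\begin{equation}\label{eq:target}
\ell-x_2-\Delta\in J_2,\qquad V-1-x_3-\Omega'\in J_3.
\end{equation}
Indeed, by \eqref{eq:Y} this hitting time and this minimum can be read on the path $Y$. The number of orders among the last $m$ letters is $(m+Y^1(m)+Y^2(m))/2$. The level to be hit is of order $\sqrt n$. Condition \eqref{eq:target} asks that $\Delta$ lie in a subinterval of $[\ell/2,\ell]$ of length at least $c\sqrt n$, and that $\Omega'$ lie in a subinterval of $[V/2,V]$ of length at least $cn$. It is therefore enough that $Y$ stay within $\varepsilon\sqrt n$ of a suitable linear function on $[0,4n]$, for a constant $\varepsilon>0$. After rescaling, these linear functions range over a compact set. The claim follows from Sheffield's invariance principle and the full support of Wiener measure.

On the event of the claim, exactly one pair $(z_2,z_3)\in J_2\times J_3$ makes the three stages end at $(-1,\ell)$ with area $V-1$. Summing over $z_1$, we get a probability of at least $cy^{-2}\cdot y\cdot y^{-4}$. This is \eqref{eq:den}.

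\smallskip
\textit{Upper bounds on the numerators.} We decompose according to the number $t$ of children of colour $1$. Necessarily $t>y$. The number of steps of colour $2$ before the $t$-th step of colour $1$ is at least $t/2$, except with probability $Ce^{-ct}$. By Lemma \ref{lem:killed}, the probability that these steps stay nonnegative and end at $\ell$ is at most $Ct^{-2/\beta}$. Condition on them. The steps of colour $1$ must now first hit $-1$ at time $t$, with a prescribed total area.

For an event $\mathcal E$ that is invariant under cyclic shifts of $t$ pieces, the cyclic lemma gives
\[P(\tau=t,\ \mathcal E)=\tfrac1tP(S_t=-1,\ \mathcal E).\]
A union bound over the position of the large child cancels the factor $1/t$. Given this child, the other $t-1$ steps must have a prescribed area and a prescribed sum, which is less than $-y$. Split them into three blocks of almost equal sizes.
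\begin{itemize}
\item One of the blocks has sum less than $-y/3$. By Lemma \ref{lem:tail} with $\lambda=t^{-1/\beta}$, this has probability at most $C\exp(-y/(3t^{1/\beta}))$.
\item A second block avoids $\cU$ with probability at most $(1-2\pi(\cU))^{t/4}\leq C/(t\pi(\cU))$. We use this factor only for \eqref{eq:none}.
\item Given the first two blocks, the third has the right sum and area with probability at most $Ct^{-3/\beta}$, by Lemma \ref{lem:local}(i).
\end{itemize}
The large child itself contributes at most $2\pi(\cU)$ in \eqref{eq:some}, and $P(\xi\geq y)\leq Cy^{-\beta}$ in \eqref{eq:none}. The two numerators are thus at most
\[C\pi(\cU)\sum_{t\geq1}t^{-5/\beta}e^{-y/(3t^{1/\beta})}\leq C\pi(\cU)\,y^{\beta-5}\]
and
\[\frac{Cy^{-\beta}}{\pi(\cU)}\sum_{t\geq1}t^{-1-5/\beta}e^{-y/(3t^{1/\beta})}\leq\frac{Cy^{-\beta-5}}{\pi(\cU)}.\]
Dividing by \eqref{eq:den} completes the proof.
\end{proof}

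\section{Coupling of maps of different sizes}\label{sec:coupling}

We first check that a complete word contains a bubble to which Proposition \ref{prop:children} applies.

\begin{Lem}\label{lem:exists}
There is $H$ such that the following event has $\Pn_n$-probability at least $1/4$ for all large $n$: some bubble of colour $2$ satisfies \eqref{eq:window} and has a child of colour $1$ with perimeter at least $\sqrt n/H$.
\end{Lem}

\begin{proof}
We use the coupling of Theorem \ref{th:GS}. The increments of $Z^\circ$ on $[1/2,3/2]$ are absolutely continuous with respect to those of the unconditioned Brownian motion. We deduce two almost sure properties.

First, no cone interval $[s,t]\subset[1/2,3/2]$ has $Z^\circ(s)=Z^\circ(t)$. Indeed, a linear change of coordinates turns our Brownian motion into a standard one, and the quadrant into a cone of angle $\pi/\beta$. Consider a time interval of length bounded below. The probability that the increment stays within $\varepsilon$ of the quadrant and ends within $\varepsilon$ of $0$ is $O(\varepsilon^{2\beta+2})$: the first third and the time-reversed last third each cost $\varepsilon^\beta$, and the middle third costs $\varepsilon^2$. A time grid of mesh $\varepsilon^2/\log^2\varepsilon$ has $\varepsilon^{-4+o(1)}$ pairs of points. Since $\beta>1$, a union bound and the modulus of continuity prove the claim.

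Each cone interval in $[1/2,3/2]$ thus has a colour, given by the nonzero coordinate of $Z^\circ(s)-Z^\circ(t)$. The second property is that both colours occur among the intervals of Theorem \ref{th:GS}(ii). Indeed, for the unconditioned motion these colours form a stationary ergodic sequence, by Brownian scaling, and each colour has probability $1/2$.

Almost surely, for large $n$, there are therefore two nested bubbles of different colours in $[n/2,3n/2]$, with lengths of order $n$. They are joined by a chain of bubbles, each a child of the next. Two consecutive bubbles of this chain have different colours. Their perimeters are $O(\sqrt n)$ by Theorem \ref{th:GS}(i). They are also bounded below by a positive multiple of $\sqrt n$, since otherwise a subsequential limit would contradict the first property.

For large $H$ and $n$, the event of the lemma or its image under the exchange of types thus holds with probability at least $1/2$. These two events have the same probability.
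\end{proof}

We can now compare the bubbles found in a complete word with the measure $\pi$, in both directions.

\begin{Prop}\label{prop:transfer}
There are constants $c_1,C_1>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(i)] If $\cU$ is a set of bubbles with $\pi(\cU)\geq C_1n^{-\beta/2}$, then a word with law $\Pn_n$ has a factor in $\cU$ with probability at least $1/8$.
\item[(ii)] Let $\cW$ be a set of complete words of length $2n$ with $\Pn_n(\cW)\geq7/8$. Let $\cU$ be the set of bubbles of length at least $c_1n$ that occur in a word of $\cW$. Then $\pi(\cU)\geq c_1n^{-\beta/2}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $H$ from Lemma \ref{lem:exists}. Call a bubble \textit{marked} if it belongs to some $\cA_n(\ell,V)$ with $(\ell,V)$ as in \eqref{eq:window}. With probability at least $1/4$ the word has a marked bubble. We then write it as $ueu'$, where $e\in\cA_n(\ell,V)$ is the marked bubble that starts first.

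Replace $e$ by any other element of $\cA_n(\ell,V)$. The new bubble has the same length and the same unmatched letters. So the new word is complete, and the matches among letters outside $e$ do not change. Every bubble that starts before $e$ keeps its colour, perimeter and area, and so do its children. The new bubble is therefore the first marked bubble of the new word. It follows that, conditionally on $(u,u',\ell,V)$, the bubble $e$ has law $\pi(\cdot\mid\cA_n(\ell,V))$.

In (i), by symmetry we may assume that at least half of the weight of $\cU$ comes from colour $1$. By \eqref{eq:none}, if $C_1$ is large then $e$ has a child in $\cU$ with conditional probability at least $1/2$.

For (ii), we use Theorem \ref{th:GS}(i). If $c_1$ is small, then with probability at least $19/20$ every bubble of perimeter at least $\delta\sqrt n$ has length at least $c_1n$. With probability at least $\frac14-\frac18-\frac1{20}=\frac3{40}$, the bubble $e$ thus exists and has a large child in $\cU$. By \eqref{eq:some}, $3/40\leq Cn^{\beta/2}\pi(\cU)$, where $C$ does not depend on $c_1$.
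\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coupling}]
Choose $L\geq2$ with $c_1L^{\beta/2}\geq C_1$. Consider the bipartite graph whose vertices are the complete words of lengths $2m$ and $2n$, weighted by $\Pn_m$ and $\Pn_n$. Join two words if they have a common bubble of length at least $c_1m$.

Let $\mathcal X\cup\mathcal Y$ be a set of vertices that meets every edge, where $\mathcal X$ consists of words of length $2m$ and $\mathcal Y$ of words of length $2n$. Suppose that $\Pn_m(\mathcal X)\leq1/8$. Proposition \ref{prop:transfer}(ii), applied to the complement of $\mathcal X$, gives a set $\cU$ with $\pi(\cU)\geq c_1m^{-\beta/2}\geq C_1n^{-\beta/2}$. A word of length $2n$ with a factor in $\cU$ has a neighbour outside $\mathcal X$, so it belongs to $\mathcal Y$. By Proposition \ref{prop:transfer}(i), $\Pn_n(\mathcal Y)\geq1/8$.

Every vertex cover thus has weight at least $1/8$. By the max-flow min-cut theorem, there is a measure of mass at least $1/8$ on the edges whose marginals are dominated by $\Pn_m$ and $\Pn_n$. It extends to a coupling.
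\end{proof}

\section{Distances in finite maps}\label{sec:finite}

We say that a sequence of words is \textit{convergent} if it is realized on a probability space where the convergences of Theorem \ref{th:O} hold almost surely. Skorokhod's theorem provides such realizations. We first show that most of a macroscopic bubble is far from its boundary.

\begin{Lem}\label{lem:thin}
For a convergent sequence $(w_n)$, almost surely,
\[\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \frac1n\max_{e}\#\{i:\mathrm d_e(i,\partial e)\leq\eta/a_n\}=0,\]
where $e$ ranges over the bubbles of $w_n$ and $i$ over the cuts of $e$.
\end{Lem}

\begin{proof}
Call $z\in\C$ \textit{surrounded} if every Euclidean disc centred at $z$ contains a CLE loop that avoids $z$ and has nonzero winding number around it. Each fixed point is almost surely surrounded. By independence and Fubini's theorem, almost surely $\mu$-almost every point is surrounded.

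Suppose that the conclusion fails at such an outcome. Along a subsequence, there are bubbles $e_n$ having at least $\zeta n$ cuts within distance $o(1/a_n)$ of $\partial e_n$, for some $\zeta>0$. Let $\sigma_n$ be the path given by Lemma \ref{lem:bubble}(ii). It is connected and meets no interface. Extracting again, we may assume that $\phi_n(\sigma_n)$ has a Hausdorff limit $F$. By Theorem \ref{th:O}(i) and (iii), the images of these $\zeta n$ cuts are within spherical distance $o(1)$ of $F$. By Theorem \ref{th:O}(ii), $\mu(F)\geq\zeta/2$. In particular $F$ contains a surrounded point $z$.

Take any open disc centred at $z$. By Theorem \ref{th:O}(iv), for large $n$ it contains the image of an interface with nonzero winding number around every point of a fixed neighbourhood of $z$. The path $\phi_n(\sigma_n)$ enters this neighbourhood. The winding number is constant along the path, so the path stays in the disc. Hence $F=\{z\}$, which is impossible because $\mu$ has no atoms.
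\end{proof}

The next lemma is the form in which we use the Minkowski content.

\begin{Lem}\label{lem:rigid}
Let $(D,\mu)$ and $(D',\mu')$ be two unit-area $\gamma$-LQG spheres, coupled in any way, and let $r,s>0$ be constants with $s\neq r^d$. Almost surely, there is no bijection $f$ between nonempty open subsets of the two spheres that multiplies distances by $r$ and areas by $s$.
\end{Lem}

\begin{proof}
Choose a sequence $\varepsilon_k\to0$ along which \eqref{eq:mink} holds almost surely for all $Q\in\mathcal Q$, at radius $\varepsilon_k$ in the first sphere and $r\varepsilon_k$ in the second. Suppose that $f$ exists. Take a square $Q\in\mathcal Q$ in its domain such that $f(Q)$ avoids $0,1,\infty$, and take $Q'\in\mathcal Q$ containing $f(Q)$. For large $k$,
\[\mathcal N_{\varepsilon_k}(Q)=\mathcal N'_{r\varepsilon_k}(f(Q))\leq\mathcal N'_{r\varepsilon_k}(Q').\]
Dividing by $b(\varepsilon_k)$ gives $\mu(Q)\leq r^{-d}\mu'(Q')$. Letting $Q'$ decrease to $f(Q)$, we get $\mu(Q)\leq r^{-d}s\,\mu(Q)$. Thus $r^d\leq s$. The same argument for $f^{-1}$ gives $s\leq r^d$.
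\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Consider a sequence of pairs $(m,n)$ with $m\to\infty$ and $n/m\to\lambda\in(L,\infty)$. We claim that
\begin{equation}\label{eq:ratio}
a_n/a_m\longrightarrow\lambda^{-1/d}.
\end{equation}
We may assume that $a_n/a_m$ has a limit $r\in[0,\infty]$. Couple the words $w_m$ and $w'_n$ as in Theorem \ref{th:coupling}. By tightness and Skorokhod's theorem, after passing to a subsequence we may assume that both sequences are convergent, with limits $(D,\mu)$ and $(D',\mu')$. With probability at least $1/8$, the two words have a common bubble $e$ of length at least $c_1m$ infinitely often. Fix such an outcome. From now on, we extract subsequences freely.

By Lemma \ref{lem:thin}, there are $\eta>0$ and cuts $i_m$ of $e$ with $\mathrm d_e(i_m,\partial e)>2\eta/a_m$. Let $B_m:=B_e(i_m,\eta/a_m)$. By Lemma \ref{lem:bubble}(i), $B_m$ is a ball of radius $\eta/a_m$ in both words, with the same distances between its points. Let $z$ and $z'$ be the limits of the images of $i_m$ in the two spheres.

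Since $\mu$ has full support, $\#B_m/m$ is bounded below. In the second map, $B_m$ is thus a ball of rescaled radius $\eta a_n/a_m$ whose mass is bounded below and is at most $1/2$. If $r=0$, then $\mu'$ has an atom at $z'$. If $r=\infty$, this ball is eventually the whole map. Both are impossible, so $0<r<\infty$.

Let $\mathcal R$ be a Hausdorff limit of the sets $\{(\phi_m(i),\phi'_n(i)):i\in B_m\}$. By Theorem \ref{th:O}(iii),
\[D'(x',y')=rD(x,y)\qquad\text{for all }(x,x'),(y,y')\in\mathcal R.\]
Let $U$ be the open $D$-ball of centre $z$ and radius $\eta$, and $U'$ the open $D'$-ball of centre $z'$ and radius $r\eta$. Again by Theorem \ref{th:O}(iii), the two projections of $\mathcal R$ contain $U$ and $U'$. So $\mathcal R$ defines a bijection $f:U\to U'$ that multiplies distances by $r$.

Next, take a weak limit of the measures $\frac1{2m}\sum_{i\in B_m}\delta_{(\phi_m(i),\phi'_n(i))}$. It is supported on $\mathcal R$. By Theorem \ref{th:O}(ii), its first marginal equals $\mu$ on $U$, and its second marginal equals $\lambda\mu'$ on $U'$. Hence $f$ multiplies areas by $1/\lambda$. Such an $f$ exists with positive probability, so Lemma \ref{lem:rigid} gives $r^d=1/\lambda$. This proves \eqref{eq:ratio}.

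For an arbitrary $\lambda>0$, compare both $m$ and $\lfloor\lambda m\rfloor$ with $km$, where $k>L\max(1,\lambda)$ is an integer. We obtain $a_{\lfloor\lambda m\rfloor}/a_m\to\lambda^{-1/d}$. Thus $(a_n)$ is regularly varying with index $-1/d$ \cite[Section 1.9]{BGT}. Finally, $a_n\operatorname{diam}(M_n)$ converges in distribution to a positive finite random variable, which gives the last assertion.
\end{proof}

\section{Volume growth of the infinite map}\label{sec:infinite}

We use Proposition \ref{prop:transfer}(i) to transfer Theorem \ref{th:finite} to the bubbles of the bi-infinite word. Fix $\varepsilon\in(0,1/d)$ and let $r_\pm:=m^{1/d\pm\varepsilon}$. A cut $i$ of a bubble $e$ is \textit{regular} if
\[\mathrm d_e(i,\partial e)>r_-,\qquad\#B_e(i,r_-)\leq m,\qquad\#B_e(i,r_+)\geq m^{1-\varepsilon}.\]
Let $I_m(e)$ be the number of cuts of $e$ that are not regular. For a piece consisting of one letter, set $I_m(e)=2$.

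\begin{Lem}\label{lem:regular}
For a piece $e_1$ with law $\pi$, we have $E[I_m(e_1)\wedge m]=o(m^{1-\beta/2})$.
\end{Lem}

\begin{proof}
Fix $\zeta\in(0,1)$, and let $\cU_m$ be the set of bubbles with $I_m\geq\zeta m$. Fix an integer $k\geq1$, and consider a convergent sequence of words with $n=km$. By Theorem \ref{th:finite}, $a_nr_-\to0$ and $a_nr_+\to\infty$.

Recall that $\mu$ has no atoms and has full support. So for every $\eta>0$ and all large $m$, every ball of radius $r_-$ has at most $m$ cuts, and every ball of radius $\eta/a_n$ has at least $m^{1-\varepsilon}$ cuts. By Lemma \ref{lem:bubble}(i), every cut of a bubble $e$ at distance more than $\eta/a_n$ from $\partial e$ is then regular. By Lemma \ref{lem:thin}, almost surely $w_n$ has no factor in $\cU_m$ for large $m$.

Proposition \ref{prop:transfer}(i) now forces $\pi(\cU_m)<C_1(km)^{-\beta/2}$ for large $m$. Since $k$ is arbitrary, $\pi(\cU_m)=o(m^{-\beta/2})$. Using the tail bound of Lemma \ref{lem:area}, we get
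\[E[I_m(e_1)\wedge m]\leq E[(|e_1|+1)\wedge\zeta m]+m\,\pi(\cU_m)\leq\big(C\zeta^{1-\beta/2}+o(1)\big)m^{1-\beta/2}.\]
It remains to let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Let $w$ be the bi-infinite word. Call a cut $i$ \textit{good} if $\#B_w(i,r_-)\leq m$ and $\#B_w(i,r_+)\geq m^{1-\varepsilon}$. A regular cut of a bubble of $w$ is good, by Lemma \ref{lem:bubble}(i) and the inequality $\mathrm d_w\leq\mathrm d_e$.

Split the part of $w$ to the left of the cut $0$ into pieces. Let $t=\lceil\kappa m^{\beta/2}\rceil$, where $\kappa>0$ is fixed. By \eqref{eq:big}, $P(|e_1|\geq m)\geq cm^{-\beta/2}$, and so $P(N_t<m)\leq e^{-c\kappa}$. When $N_t\geq m$, at most $\sum_{j\leq t}(I_m(e_j)\wedge m)$ of the cuts $-1,\dots,-m$ are not good. By stationarity and Lemma \ref{lem:regular},
\[P(0\text{ is not good})\leq e^{-c\kappa}+\frac tm\,E[I_m(e_1)\wedge m]=e^{-c\kappa}+o(1).\]
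Since $\kappa$ is arbitrary, with probability tending to one we have
\[\mathrm{Vol}\big(m^{1/d-\varepsilon}\big)\leq m\qquad\text{and}\qquad\mathrm{Vol}\big(m^{1/d+\varepsilon}\big)\geq m^{1-\varepsilon}.\]
The theorem follows, because $\mathrm{Vol}$ is nondecreasing and $\varepsilon$ is arbitrary.
\end{proof}

\end{document}
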